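# A short proof of the Kinsey–Wu a priori estimate for water waves with angled crests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinsey and Wu proved an energy inequality $dE/dt\le P(E)$ for two-dimensional gravity water waves that needs no positive lower bound on the Taylor coefficient. We give a short, self-contained proof for the same energy under the same hypotheses. The main step is an exact formula for the second derivative of the nonlocal coefficient in the source term, in which the Hilbert transforms cancel. What remains is bounded by the Cauchy–Schwarz inequality, Hardy's inequality and the Hardy–Littlewood maximal theorem. No Calderón commutator estimate or $T(b)$ theorem is needed.

## 1. Introduction

### 1.1 The theorem

Functions are complex-valued on $\mathbb T=\mathbb R/2\mathbb Z$. A prime denotes $\partial_x$, $\|\cdot\|_q$ is the $L^q(\mathbb T)$ norm, and $\delta f=f(x)-f(y)$. Put

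$$\mathbb Hf(x)=\frac1{2i}\,\mathrm{p.v.}\!\int\cot\tfrac{\pi(x-y)}2\,f(y)\,dy,\qquad [f,\mathbb H]g=f\,\mathbb Hg-\mathbb H(fg),$$

$$[f,g;h](x)=\frac{\pi}{4i}\int\frac{\delta f\,\delta g}{\sin^2\frac{\pi(x-y)}2}\,h(y)\,dy,\qquad \|f\|_{\dot H^{1/2}}^2=\frac\pi8\iint\frac{|\delta f|^2}{\sin^2\frac{\pi(x-y)}2}\,dx\,dy .$$

We abbreviate the conformal variables of Kinsey and Wu [KW] as

$$x=\alpha',\quad u=\bar Z_t,\quad v=\bar Z_{tt}-i,\quad w=1/Z_{,\alpha'},\quad A=A_1,\quad R=\mathcal A_t|Z_{,\alpha'}|^2 .$$

Thus $u$ is the conjugate velocity. The Taylor coefficient is $A|w|$, which vanishes at an angled crest. With $D=w\partial_x$ and $D_t=\partial_t+b\partial_x$, the system assumed in the main theorem of [KW] reads

$$\mathbb Hu=u,\qquad \mathbb Hw=w-1, \tag{1}$$

$$v=D_tu-i=-iAw,\qquad D_tw=(b'-D\bar u)\,w,\qquad D_tv+iA|w|^2u'=-iRw, \tag{2}$$

where

$$\begin{gathered}b=\operatorname{Re}(I-\mathbb H)(w\bar u),\qquad A=1-\operatorname{Im}[\bar u,\mathbb H]u',\\ R=-\operatorname{Im}\big(2[\bar u,\mathbb H]v'+2[\bar v,\mathbb H]u'-[\bar u,\bar u;Du]\big).\end{gathered} \tag{3}$$

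Fix a particle path, $\dot x_0(t)=b(x_0(t),t)$, and set

$$\theta_1=u',\quad \eta_1=v'-\bar u'Du,\qquad \theta_2=D^2u,\quad \eta_2=D_tD^2u,\qquad \psi_j=w\theta_j .$$

The Kinsey–Wu energy is

$$E=\sum_{j=1}^2\Big(\int\frac{|\eta_j|^2}{A}+\|\psi_j\|_{\dot H^{1/2}}^2\Big)+\int|\theta_1|^2+\int\frac{|\theta_2|^2}{A}+|v(x_0(t),t)| . \tag{4}$$

The terms with index 2 form their $E_a$. Those with index 1 form their $E_b$, in the expanded form of [KW, §4.2, Remark 2], which makes sense where $w=0$.

**Theorem** (Kinsey–Wu [KW, §4.2]). *There is a polynomial $P$ with universal coefficients such that every solution of (1)–(3) with $u,v\in C^0([0,T];H^4)\cap C^1([0,T];H^3)$ satisfies*

$$\Big|\frac{dE}{dt}\Big|\le P(E)\qquad\text{on }[0,T].$$

In [KW] the inequality is stated without the absolute value. We allow $w$ to vanish and assume no symmetry.

### 1.2 Previous proofs

The original proof occupies §§4.3–10 of [KW], supported by two appendices. It rearranges the nonlocal terms into commutators and bounds them with three substantial results:

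- Calderón's first commutator estimate [C];
- the second commutator estimate of Coifman and Meyer [CM];
- an $L^2\times L^\infty$ estimate derived from the $T(b)$ theorem [DJS].

Wu [W19] gave a proof of the a priori estimate on the whole line and used it to prove well-posedness. That paper works with a list of controlled quantities, most of them established in [KW]. Agrawal proved estimates for other energies. One allows surface tension and, without it, is half a derivative lower than $E$ [A19]. Another is scaling invariant and uniform in gravity [A23]. These results go beyond [KW] in directions we do not pursue. To my knowledge, all of these proofs rely on commutator estimates of the same kind.

### 1.3 What is new

The contribution is the proof. It has two ingredients.

1. **Exact formulas for $A''$ and $R''$**, given in (15) and (16). Each is a local Wronskian plus terms that can be bounded by putting absolute values inside the integral. They replace the analysis of the source terms in [KW, §§8–10]. I have not found them in the literature.
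2. **One pointwise kernel bound**, (10), in which $|v|^2$ serves as a local length scale. It gives all the weighted estimates of the nonlocal coefficients.

No singular integral has to be estimated, and no lemma of [KW] is assumed. The energies $E_a$ and $E_b$ are handled by one computation. The characterization of $E$ in [KW, §11] also follows in a few lines (Section 6).

Several ideas are borrowed, and are reproved below. The formula for $A$ in (11) is Wu's [W97]. The identities (12) and (14), the Sobolev inequality (17), and the use of the acceleration as a weight appear in [KW]. Weighted $\dot H^{1/2}$ product estimates like the one in Lemma 5 are used in [A19]. Splitting a kernel at a point-dependent radius and bounding both parts by maximal functions is a device of Hedberg [He].

### 1.4 Standard facts

The operator $\mathbb H$ multiplies $e^{i\pi nx}$ by $-\operatorname{sgn}n$. Hence it commutes with $\partial_x$, and

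$$\overline{\mathbb Hf}=-\mathbb H\bar f,\qquad \int f\,\mathbb Hg=-\int g\,\mathbb Hf,\qquad \int\mathbb Hf=0 .$$

Call $f$ *holomorphic* if its Fourier coefficients with $n>0$ vanish. Equivalently, $(I-\mathbb H)f$ is constant, and the constant is then the mean of $f$. Holomorphic functions are closed under products and derivatives, and the mean is multiplicative on them. The function $(I+\mathbb H)f$ is always holomorphic. By (1), $Du$, $Dw$, $\psi_1$ and $\psi_2$ are holomorphic with mean zero.

For continuous $\phi\ge0$ on $\mathbb T$ and $|s|\le1$, put

$$\langle\phi\rangle(x,s)=\int_0^1\phi(x-\tau s)\,d\tau,\qquad M\phi(x)=\sup_{|s|\le1}\langle\phi\rangle(x,s).$$

Hardy's inequality and the Hardy–Littlewood maximal theorem [S, Appendix A and Chapter I] give

$$\sup_x\int_{-1}^1\langle\phi\rangle^2\,ds\le4\|\phi\|_2^2,\qquad \|M\phi\|_2\le C\|\phi\|_2 . \tag{5}$$

Throughout, $C$ denotes a universal constant.

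## 2. Two lemmas on difference quotients

Let $s=x-y$ and

$$\sigma=\tfrac2\pi\sin\tfrac{\pi s}2,\qquad k=\frac{\sigma'}{\sigma}=\tfrac\pi2\cot\tfrac{\pi s}2,\qquad K=\sigma^{-2}=k^2+\tfrac{\pi^2}4 .$$

Then $k'=-K$, $K'=-2kK$ and $K''=(6k^2+\frac{\pi^2}2)K$. Also

$$[f,\mathbb H]h=\frac1{\pi i}\int k\,\delta f\;h(y)\,dy .$$

Define $Qf(x,y)=\delta f/\sigma$. It changes sign under $y\mapsto y+2$, so the integrands below are periodic. For $|s|<2$,

$$Qf=\frac s\sigma\int_0^1f'\big((1-\tau)x+\tau y\big)\,d\tau . \tag{6}$$

So $Qf$ and $k\,\delta f=\sigma'Qf$ are $C^{j-1}$ across the diagonal when $f\in C^j$. This justifies all our differentiations under the integral sign. Put

$$\Gamma(f,g;h)=\frac1{2\pi}\int Qf\,Qg\;h(y)\,dy,\qquad \Gamma_1(f,g;h)=\frac1{2\pi}\int\partial_xQf\;\partial_xQg\;h(y)\,dy,$$

and omit $h$ when $h=1$. Thus $[f,g;h]=-2i\,\Gamma(f,g;h)$ and $\|f\|^2_{\dot H^{1/2}}=\int\Gamma(f,\bar f)$. Finally, let

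$$W(f,g)=f'g''-f''g' .$$

**Lemma 1.** *For $f,g\in H^2$,*

$$[f,\mathbb H]g'+[g,\mathbb H]f'=-2i\,\Gamma(f,g). \tag{7}$$

*If moreover $f$ is holomorphic, then*

$$\int if'\bar f=\|f\|_{\dot H^{1/2}}^2,\qquad \Big|\int if'\bar g\,\Big|\le\|f\|_{\dot H^{1/2}}\|g\|_{\dot H^{1/2}} . \tag{8}$$

*For arbitrary $f,g\in C^3$ and continuous $h$,*

$$\Gamma(f,g;h)''=\tfrac{\pi^2}2\Gamma(f,g;h)+6\,\Gamma_1(f,g;h)+\tfrac i2\Big(W\big(f,[g,\mathbb H]h\big)+W\big(g,[f,\mathbb H]h\big)\Big). \tag{9}$$

*Proof.* The left side of (7) equals

$$-\frac1{\pi i}\int k\,\partial_y(\delta f\,\delta g)\,dy=\frac1{\pi i}\int K\,\delta f\,\delta g\,dy=-2i\,\Gamma(f,g).$$

Integrating (7) in $x$ gives $\int\Gamma(f,g)=i\int g\,\mathbb Hf'$. For holomorphic $f$ we therefore have $\int if'\bar g=\int\Gamma(f,\bar g)$, and (8) follows by Cauchy–Schwarz.

For (9), fix $y\ne x$ and differentiate in $x$:

$$\partial_x^2(K\delta f\,\delta g)=K\Big[(6k^2+\tfrac{\pi^2}2)\delta f\,\delta g-4k(f'\delta g+g'\delta f)+2f'g'+f''\delta g+g''\delta f\Big].$$

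Since $(k\delta f)'=kf'-K\delta f$ and $(k\delta f)''=kf''-2Kf'+2kK\delta f$, we also have

$$W(f,k\delta g)+W(g,k\delta f)=K\Big[2k(f'\delta g+g'\delta f)-4f'g'+f''\delta g+g''\delta f\Big].$$

The first expression minus the second is

$$\tfrac{\pi^2}2K\,\delta f\,\delta g+6K(f'-k\delta f)(g'-k\delta g)=\tfrac{\pi^2}2\,Qf\,Qg+6\,\partial_xQf\;\partial_xQg .$$

Multiply by $h(y)/2\pi$ and integrate in $y$. ∎

To estimate $\Gamma$ and $\Gamma_1$, put

$$S_0f(x)=\|Qf(x,\cdot)\|_2,\qquad S_1f(x)=\|\partial_xQf(x,\cdot)\|_2 .$$

Call a function $r:\mathbb T\to[0,1]$ *admissible* if its Lipschitz constant is at most $\frac12$. It may vanish.

**Lemma 2.** *Let $f\in C^2$, let $r$ be admissible, and let $N=\|f'\|_2+\|rf''\|_2$. Then*

$$\|S_0f\|_\infty\le C\|f'\|_2,\qquad \|r^{1/2}S_1f\|_2\le CN,\qquad \|rS_1f\|_\infty\le C\big(N+\|r^{1/2}f'\|_\infty\big).$$

*Proof.* Take $0<|s|\le1$. By (6), $|Qf|\le C\langle|f'|\rangle$, so Hardy's inequality gives the first bound.

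Let $\phi=|f'|+r|f''|$. The identity $\sigma\,\partial_xQf=f'(x)-\sigma'Qf$ gives

$$|s|\,|\partial_xQf|\le C\big(|f'(x)|+\langle\phi\rangle\big).$$

Differentiating (6) gives $|\partial_xQf|\le C\langle|f'|+|f''|\rangle$. If $|s|\le r(x)$, then $r\ge r(x)/2$ between $x$ and $y$, so $r(x)|\partial_xQf|\le C\langle\phi\rangle$. Thus, whether $|s|\le r(x)$ or not,

$$|\partial_xQf|\le C\,\frac{|f'(x)|+\langle\phi\rangle}{r(x)+|s|}. \tag{10}$$

The numerator is at most $2M\phi(x)$, and $\int r(x)(r(x)+|s|)^{-2}ds\le2$. Hence

$$r\,(S_1f)^2\le C(M\phi)^2,\qquad r^2(S_1f)^2\le C\,r|f'|^2+C\int_{-1}^1\langle\phi\rangle^2ds .$$

Now apply (5). ∎

## 3. Identities for a solution

From now on we consider a solution as in the theorem, and write $p=D\bar u$.

Since $\operatorname{Im}[f,\mathbb H]g=\operatorname{Im}[\bar f,\mathbb H]\bar g$, formulas (3) and (7) give

$$A=1+\Gamma(\bar u,u)\ge1,\qquad R=\operatorname{Re}\big(4\,\Gamma(\bar u,v)-2\,\Gamma(\bar u,\bar u;Du)\big). \tag{11}$$

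The definition of $D_t$ and the equation for $w$ give the commutation rules

$$\begin{gathered}D_t(f')=(D_tf)'-b'f',\qquad D_tDf=DD_tf-p\,Df,\\ D_tD^2f=D^2D_tf-2p\,D^2f-(Dp)\,Df .\end{gathered} \tag{12}$$

In particular,

$$w\eta_1=Dv-p\,Du=D_t\psi_1,\qquad \eta_2=D(w\eta_1)-p\,\theta_2=D^2v-2p\,\theta_2-(Dp)\,Du . \tag{13}$$

**Regularity.** The space $\mathcal C_j=C^0([0,T];H^j)\cap C^1([0,T];H^{j-1})$ is preserved by $\mathbb H$ and is an algebra for $j\ge2$. Since $u,v\in\mathcal C_4$ and $A\ge1$, the functions $A$, $w=iv/A$ and $b$ lie in $\mathcal C_3$. By their definitions and (13), $\theta_j,\psi_j,\eta_j\in\mathcal C_2$. At each time $u,v\in C^3$ and $w,A,R\in C^2$, using (11) for $R$. This justifies the computations below. These norms do not enter any estimate.

**Lemma 3.** *With $c=2\operatorname{Im}\Gamma(w,\bar u)$, we have*

$$b'=p+\bar p+c,\qquad D_tA=R-Ac, \tag{14}$$

$$A''=\tfrac{\pi^2}2(A-1)+6\,\Gamma_1(\bar u,u)+\operatorname{Im}W(\bar u,u), \tag{15}$$

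$$R''=\tfrac{\pi^2}2R+6\operatorname{Re}\big(4\,\Gamma_1(\bar u,v)-2\,\Gamma_1(\bar u,\bar u;Du)\big)+4\operatorname{Im}W(\bar u,v). \tag{16}$$

*Proof.* Since $\mathbb Hw'=w'$ and $\mathbb H\bar u'=-\bar u'$, identity (7) gives

$$(I-\mathbb H)(w\bar u)'=2p-2i\,\Gamma(w,\bar u).$$

Its real part is the formula for $b'$. Thus $D_tw=(\bar p+c)w$.

Substituting $v=-iAw$ in the last equation of (2) now gives $(D_tA+Ac-R)\,w=0$. The function $w$ is continuous and holomorphic with mean 1. By the reflection principle it vanishes on no interval. So $D_tA=R-Ac$ on a dense set, and everywhere by continuity.

Next, $[g,\mathbb H]1=-\mathbb Hg$ and $\mathbb H\bar u=-\bar u$. So the Wronskian terms in (9) for $\Gamma(\bar u,g)$ add up to

$$-\tfrac i2\,W(\bar u,\;g+\mathbb Hg).$$

With $g=u$ this gives (15), since $W(\bar u,u)$ is purely imaginary.

For (16), note that $b-w\bar u=\frac12(I+\mathbb H)(\bar wu-w\bar u)$ is holomorphic. Hence so is

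$$v-\bar u\,Du=\partial_tu+(b-w\bar u)u'-i .$$

Because $\mathbb HDu=Du$, it follows that

$$[\bar u,\mathbb H]Du=(I-\mathbb H)(\bar u\,Du)=v-\mathbb Hv+\text{const}.$$

The Wronskian terms in (9) for $4\Gamma(\bar u,v)-2\Gamma(\bar u,\bar u;Du)$ are therefore

$$-2i\,W(\bar u,\;v+\mathbb Hv)-2i\,W(\bar u,\;v-\mathbb Hv)=-4i\,W(\bar u,v).$$

The Hilbert transform has cancelled. Taking real parts gives (16). ∎

## 4. What the energy controls

Fix a time. We write $f\in\mathcal L^q$ to mean that $\|f\|_q$ is bounded by a universal polynomial in $E$. We write $f\in\mathcal X$ to mean that $f\in C^2$ and

$$f'\in\mathcal L^2,\qquad wf'\in\mathcal L^\infty,\qquad w^2f''\in\mathcal L^2 .$$

The class $\mathcal X$ is closed under complex conjugation.

**Proposition 4.** *We have $u,\ v,\ w,\ Rw\in\mathcal X$ and $v,\ w,\ A,\ R,\ b',\ D_tA\in\mathcal L^\infty$. Every $f\in\mathcal X$ satisfies $D^2f\in\mathcal L^2$. The function $m=b'-p$ satisfies $m\in\mathcal L^\infty$ and $(wm)'\in\mathcal L^2$.*

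*Proof.* **Step 1: first derivatives of $u$ and $v$.** By (11) and the first bound of Lemma 2, $1\le A\le1+C\|u'\|_2^2$. So $A\in\mathcal L^\infty$ and $\theta_j,\eta_j\in\mathcal L^2$.

For $g\in C^1$, the identity $((wg)^2)'=2g\,D(wg)$ gives

$$\|wg\|_\infty^2\le\Big|\frac12\int(wg)^2\Big|+2\|g\|_2\|D(wg)\|_2 . \tag{17}$$

Take $g=u'$. Since $(Du)^2$ has mean zero, we get $|p|=|Du|\in\mathcal L^\infty$. Hence $v'=\eta_1+\bar u'Du\in\mathcal L^2$. As $|v(x_0)|\le E$, it follows that $v\in\mathcal L^\infty$. Also $w\in\mathcal L^\infty$, because $|w|\le|v|$.

Now take $g=\eta_1$ in (17). By (13), $D(w\eta_1)=\eta_2+p\theta_2\in\mathcal L^2$. So $w\eta_1\in\mathcal L^\infty$, and $Dv=w\eta_1+p\,Du\in\mathcal L^\infty$.

**Step 2: $w'\in\mathcal L^2$.** We have $|(|v|^2)'|\le2A|Dv|\in\mathcal L^\infty$. So $r=\varepsilon^2|v|^2$ is admissible whenever $1/\varepsilon$ exceeds a universal polynomial in $E$.

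Differentiating $Aw=iv$ gives $|w'|\le|v'|+|v||A'|$. By (11), $|A'|\le C\,S_0u\,S_1u$. Lemma 2 therefore yields

$$\|w'\|_2\le\|v'\|_2+\frac C\varepsilon\|u'\|_2\big(\|u'\|_2+\varepsilon^2\|v^2u''\|_2\big).$$

Here $v^2u''=-A^2(\theta_2-w'Du)$. Hence there is a universal polynomial $P_0=P_0(E)\ge1$ such that, for $0<\varepsilon\le1/P_0$, the function $r$ is admissible and

$$\|w'\|_2\le P_0\big(\varepsilon^{-1}+\varepsilon\|w'\|_2\big).$$

Fix $\varepsilon=1/(2P_0)$. Since $\|w'\|_2$ is finite, we get $\|w'\|_2\le4P_0^2$.

Because $D^2f=w^2f''+w'Df$, the last condition defining $\mathcal X$ can now be replaced by $D^2f\in\mathcal L^2$. Thus $u\in\mathcal X$, hence $\bar u\in\mathcal X$, hence $Dp=D^2\bar u\in\mathcal L^2$. By (13), $D^2v\in\mathcal L^2$, so $v\in\mathcal X$.

**Step 3: the nonlocal coefficients.** Our choice of $r$ satisfies $|w|^2/(4P_0^2)\le r\le A^2|w|^2$. So for $f\in\mathcal X$, Lemma 2 gives

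$$S_0f\in\mathcal L^\infty,\qquad wS_1f\in\mathcal L^2,\qquad w^2S_1f\in\mathcal L^\infty .$$

Let $f,g\in\mathcal X$ and let $h\in\mathcal L^\infty$ be continuous. Write $\Gamma=\Gamma(f,g;h)$ and $\Gamma_1=\Gamma_1(f,g;h)$. By Cauchy–Schwarz, $|\Gamma|$, $|\Gamma'|$ and $|\Gamma_1|$ are at most $\|h\|_\infty$ times

$$S_0f\,S_0g,\qquad S_1f\,S_0g+S_0f\,S_1g,\qquad S_1f\,S_1g,$$

respectively. Also $w^3W(f,g)=(wf')(w^2g'')-(w^2f'')(wg')$. Therefore

$$\Gamma,\ w^2\Gamma'\in\mathcal L^\infty,\qquad w\Gamma',\ w^3\Gamma_1,\ w^3W(f,g)\in\mathcal L^2 . \tag{18}$$

Inserting this in (11), (15) and (16), we obtain for both $n=A$ and $n=R$

$$n,\ w^2n'\in\mathcal L^\infty,\qquad wn',\ w^3n''\in\mathcal L^2 . \tag{19}$$

The product rule gives

$$\begin{gathered}(nw)'=nw'+wn',\qquad D(nw)=n\,Dw+w^2n',\\ w^2(nw)''=n\,w^2w''+2(Dw)(wn')+w^3n'' .\end{gathered} \tag{20}$$

Take $n=A\ge1$, so that $nw=iv\in\mathcal X$. The second identity gives $Dw\in\mathcal L^\infty$, and then the third gives $w^2w''\in\mathcal L^2$. Thus $w\in\mathcal X$. Taking $n=R$ now gives $Rw\in\mathcal X$.

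Since $w\in\mathcal X$, (18) applies to $c=2\operatorname{Im}\Gamma(w,\bar u)$ and gives $c\in\mathcal L^\infty$ and $Dc\in\mathcal L^2$. By (14), $b'$, $D_tA$ and $m=\bar p+c$ lie in $\mathcal L^\infty$. Finally,

$$|(wm)'|\le|w'm|+|Dp|+|Dc|\in\mathcal L^2 .\qquad ∎$$

## 5. Proof of the theorem

The two pairs $(\eta_j,\psi_j)$ solve the same first-order system, up to controlled errors.

**Lemma 5.** *For $j=1,2$, put*

$$F_j=D_t\eta_j+\bar v\,\psi_j',\qquad G_j=D_t\psi_j-w\eta_j .$$

*Then $F_j\in\mathcal L^2$, $D_t\theta_j\in\mathcal L^2$, and $\|G_j\|_{\dot H^{1/2}}$ is bounded by a universal polynomial in $E$.*

*Proof.* For $f=u$ or $\bar u$, both $f$ and $D_tf$ lie in $\mathcal X$. So (12) gives

$$D_t(f')\in\mathcal L^2,\qquad D_tDf\in\mathcal L^\infty,\qquad D_tD^2f\in\mathcal L^2 .$$

This proves $D_t\theta_j\in\mathcal L^2$. It also shows that $D_t$ of each of

$$\eta_1-v'=-\bar u'Du,\qquad \eta_2-D^2v=-2\,D\bar u\,D^2u-D^2\bar u\,Du$$

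lies in $\mathcal L^2$. Using (12) once more with $f=v\in\mathcal X$, we get

$$D_t\eta_1-(D_tv)'\in\mathcal L^2,\qquad D_t\eta_2-D^2D_tv\in\mathcal L^2 .$$

Since $\bar v=iA\bar w$, the last equation of (2) is $D_tv=-\bar v\,Du-iRw$. Differentiating it gives

$$(D_tv)'+\bar v\,\psi_1'=-\bar v'Du-i(Rw)',$$

$$D^2D_tv+\bar v\,\psi_2'=(\bar vw'-2D\bar v)\,\theta_2-D^2\bar v\,Du-iD^2(Rw).$$

Both right sides lie in $\mathcal L^2$ by Proposition 4, since $|\bar vw'|=A|Dw|$. Thus $F_j\in\mathcal L^2$.

By (13), $G_1=0$. Since $D_tw=mw$, we have $G_2=m\psi_2$. Using $\psi_2=w\theta_2$,

$$\delta(m\psi_2)=m(y)\,\delta\psi_2+\theta_2(x)\big(\delta(wm)-m(y)\,\delta w\big).$$

Divide by $\sigma$ and take the $L^2(dx\,dy)$ norm. The bound $\|S_0f\|_\infty\le C\|f'\|_2$, whose proof needs only $f\in C^1$, gives

$$\|G_2\|_{\dot H^{1/2}}\le\|m\|_\infty\|\psi_2\|_{\dot H^{1/2}}+C\|\theta_2\|_2\big(\|(wm)'\|_2+\|m\|_\infty\|w'\|_2\big).$$

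Proposition 4 controls the right side. ∎

We now differentiate the terms of (4), using

$$\frac d{dt}\int f=\int(D_tf+b'f). \tag{21}$$

**The main terms.** Drop the index $j$. By (8), an integration by parts, and $\operatorname{Re}(ib|\psi'|^2)=0$,

$$\frac d{dt}\|\psi\|_{\dot H^{1/2}}^2=2\operatorname{Re}\int i\psi'\,\overline{\partial_t\psi}=2\operatorname{Re}\int i\psi'\,\overline{D_t\psi}=2\operatorname{Re}\int i\bar w\,\psi'\bar\eta+2\operatorname{Re}\int i\psi'\bar G .$$

By (21) and $D_t\eta=F-iA\bar w\psi'$,

$$\frac d{dt}\int\frac{|\eta|^2}A=-2\operatorname{Re}\int i\bar w\,\psi'\bar\eta+2\operatorname{Re}\int\frac{F\bar\eta}A+\int\Big(b'-\frac{D_tA}A\Big)\frac{|\eta|^2}A .$$

The terms containing $\psi'\bar\eta$ cancel in the sum. By (8) and $A\ge1$, what remains is at most

$$2\|\psi\|_{\dot H^{1/2}}\|G\|_{\dot H^{1/2}}+2\|F\|_2\|\eta\|_2+\big(\|b'\|_\infty+\|D_tA\|_\infty\big)\|\eta\|_2^2$$

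in absolute value. Lemma 5 and Proposition 4 bound this by a universal polynomial in $E$.

**The lower-order integrals.** By (21), the derivatives of $\int|\theta_1|^2$ and $\int|\theta_2|^2/A$ are bounded in the same way, because $\theta_j,D_t\theta_j\in\mathcal L^2$ and $b',D_tA\in\mathcal L^\infty$.

**The point term.** The $C^1$ function $V(t)=v(x_0(t),t)$ has derivative $(D_tv)(x_0(t),t)$. Since $D_tv=-\bar v\,Du-iRw$ and $|w|\le|v|$,

$$|\dot V|\le\big(\|Du\|_\infty+\|R\|_\infty\big)|V| .$$

In particular $\dot V=0$ wherever $V=0$. So $|V|$ is differentiable everywhere, and its derivative obeys the same bound.

Adding these estimates gives $|dE/dt|\le P(E)$. ∎

## 6. A by-product: the energy without time derivatives

The same estimates give the equivalence in [KW, §11] between $E$ and

$$\mathcal E=\|u'\|_2^2+\|D^2u\|_2^2+\|w'\|_2^2+\|D^2w\|_2^2+\|Du\|_{\dot H^{1/2}}^2+\|wD^2u\|_{\dot H^{1/2}}^2+\|w\|_\infty^2 .$$

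**Corollary.** *Each of $E$ and $\mathcal E$ is bounded by a universal polynomial in the other.*

*Proof.* Proposition 4 bounds $\mathcal E$ in terms of $E$.

For the converse, define $\mathcal L^q$ and $\mathcal X$ with $\mathcal E$ in place of $E$. Inequality (17) with $g=u'$ and $g=w'$ gives $Du,Dw\in\mathcal L^\infty$. Since $D^2f=w^2f''+w'Df$, it follows that $u,w\in\mathcal X$. The weight $r=\varepsilon^2|w|^2$ is then admissible for $1/\varepsilon$ a suitable polynomial in $\mathcal E$. So (18) holds, and hence (19) holds for $n=A$. By (20), $v=-iAw\in\mathcal X\cap\mathcal L^\infty$. The definition of $\eta_1$ and (13) now give $\eta_1,\eta_2\in\mathcal L^2$. This bounds every term of (4). ∎
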